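# A short proof of the p-adic Peterzil–Steinhorn theorem and of $G^0=G^{00}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Yao proved that a group definable in a $p$-adically closed field, if not definably compact, has a one-dimensional definable subgroup that is not definably compact. We prove this from basic facts about definable sets, without assuming the abelian case. The main tool is the inequality $\dim(\overline X\setminus X)<\dim X$. We use no dp-rank, no reduction to $\mathbb Q_p$, and no structure theory of algebraic groups. We also obtain short proofs of their theorems that $G^0=G^{00}$ for groups defined over $\mathbb Q_p$ and for linear groups.

## 1. Introduction

A *$p$-adically closed field* is a model of $\mathrm{Th}(\mathbb Q_p)$ in the language of rings. Let $\mathbb M\succ\mathbb Q_p$ be a monster model. We prove Theorems 1.1–1.3 of Johnson and Yao [JY3]. The first two are the main results of that paper.

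**Theorem A.** *Let $G$ be a group definable in a $p$-adically closed field. If $G$ is not definably compact, then it has a one-dimensional definable subgroup that is not definably compact.*

**Theorem B.** *If $G$ is a group definable in $\mathbb M$ over $\mathbb Q_p$, then $G^0=G^{00}$.*

**Theorem C.** *If $G\le \mathrm{GL}_n(\mathbb M)$ is definable with arbitrary parameters, then $G^0=G^{00}$.*

### Previous proofs

The o-minimal version of Theorem A is due to Peterzil and Steinhorn [PS]. They take an unbounded curve $C$ and form the set $L$ of limits of $a^{-1}c$, as $a,c\in C$ go to infinity. Connectedness of $C$ shows that $L$ is unbounded. Over the $p$-adics connectedness is unavailable, and $L$ need not be a group.

The known proof of Theorem A occupies two papers.

- The paper [JY1] treats groups that are abelian modulo a definably compact normal subgroup. It replaces connectedness by a dp-rank argument about gaps in unbounded sets. It then extracts a definable group from a type-definable $\mu$-stabilizer.
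- The paper [JY3] transfers the general problem to $\mathbb Q_p$ by studying centralizers in a minimal counterexample. It then reduces to [JY1] using $p$-adic Lie theory, the virtual commutativity of one-dimensional groups, and the cocompactness of maximal split solvable subgroups of linear algebraic groups.

Theorem B is deduced in [JY3] from its abelian case [JY2] and from Theorem C. The abelian case uses definable $f$-generics and the coding of definable types. Theorem C uses restricted analytic functions, a classification of the definable subgroups of $\mathbb M^n$, and the structure of algebraic tori.

More recently, Pillay, Yao and Zhang [PYZ] proved that every definable group has a definably cocompact subgroup with definable $f$-generics. This stronger theorem builds on [JY2] and on the Kneser–Tits conjecture for $p$-adically closed fields. Zhang [Z] makes related decompositions uniform in $p$, and on the way constructs one-dimensional subgroups over certain pseudo-local fields.

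### What is new

The contribution is the proof. Our starting point is that the limit values at infinity of a definable map on $X$ form a set of dimension less than $\dim X$ (Lemma 1). It gives the following simplifications, which to my knowledge are new.

1. Dividing by the nearest point of $C$ lowers the dimension of a cobounded set, at the cost of a factor $L$ (Lemma 2). This replaces the dp-rank argument.
2. The set $L$ has dimension at most one, and a finiteness argument shows directly that it is a finite union of cosets of definable groups (Lemma 4).
3. An orbit of least dimension in projective space has a cobounded stabilizer (Lemma 5). Together with the chain rule, this replaces the transfer to $\mathbb Q_p$, the Lie theory and the algebraic group theory.
4. A quotient by an unbounded one-dimensional subgroup is definable, with no coding of types (Lemma 7).

Theorem B then needs neither Theorem C nor analytic functions.

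Several ideas are borrowed. The set $L$ is from [PS], and its description by infinitesimals is from [PSt]. Exhaustions, the adjoint representation, and the reduction to nearly abelian groups are used in [JY1, JY3]. Taking an orbit of least dimension is the idea of Borel's fixed point theorem. Sections 4 and 5 give further credits.

## 2. Background

Let $K$ be $p$-adically closed, with valuation $v$, value group $\Gamma$ and valuation ring $\mathcal O$. "Definable" allows parameters. A *definable manifold* is Hausdorff and has a finite definable atlas. A definable space is *definably compact* if every definable downward directed family of nonempty closed sets has nonempty intersection.

The proof of Theorem A uses only the following standard facts.

**(F1) Choice.** $K$ has definable Skolem functions [vdD]. Every nonempty definable subset of $\Gamma_{\ge0}$ has a least element, since this holds in $\mathbb Q_p$.

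**(F2) Dimension** [SvdD; HP, §2]. Dimension is computed by transcendence degree, with $\dim\emptyset=-\infty$. It does not increase under definable maps and is additive in fibrations. The sets of dimension $\le0$ are the finite sets, and the finite members of a definable family have bounded size. A definable subset of an $n$-dimensional definable manifold has interior if and only if it has dimension $n$. A nonempty definable subset $X$ satisfies $\dim(\overline X\setminus X)<\dim X$ [CDL, Theorem 3.5].

**(F3) One variable.** A definable map from a ball in $K$ to a definable $C^1$ manifold is $C^1$ outside a finite set [SvdD]. The members of a definable family of subsets of $K$ have only finitely many germs at a given point $e$. Indeed, by quantifier elimination [M] there is one $N$ for the family such that, for each member, membership of $x\ne e$ sufficiently near $e$ depends only on the class of $x-e$ in the finite group $K^\times/(K^\times)^N$.

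**(F4) Groups.** A definable group has a definable $C^1$ manifold structure for which the group operations are $C^1$ [P, Lemma 3.8; AH, Theorem 1]. This gives the topology meant in Theorem A. Definable subgroups are closed and carry the induced topology [J, §5.4].

**(F5) Compactness** [JY1, §§2.1–2.2]. Closed bounded definable subsets of $K^n$ are definably compact. Definable compactness is preserved by finite unions, finite products, closed definable subsets and continuous definable images. Definably compact subsets of a definable manifold are closed.

**Bounded sets.** Let $G$ be a definable group and $r\in\Gamma_{\ge0}$. In each chart $U\subseteq K^n$, take the points whose coordinates have valuation $\ge-r$ and whose ball of valuative radius $r$ lies in $U$. Let $W_r\subseteq G$ be the union of these sets over the charts. The sets $W_r$ are open and definably compact, increase with $r$, and cover $G$. Put
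$$\ell(g)=\min\{r: g\in W_r\}.$$

A subset of $G$ is *bounded* if it lies in some $W_r$, or equivalently in some definably compact set. Products and inverses of bounded sets are bounded. By (F4), boundedness in a definable subgroup agrees with boundedness in $G$, and the subgroup is definably compact exactly when it is bounded.

A definable set $T\subseteq G$ is *cobounded* if $G=TS$ for some bounded $S$. We can always take $S=W_r$.

## 3. Proof of Theorem A

### Limit sets

Let $X$ be a nonempty definable set and $P$ a definable manifold. For definable maps $\varphi:X\to P$ and $\rho:X\to\Gamma$, consider the definable set
$$\operatorname*{Lim}_{\rho(x)\to\infty}\varphi(x)\;=\;\bigcap_{r\in\Gamma}\overline{\{\varphi(x):\rho(x)>r\}}.$$

**Lemma 1.** *This set has dimension less than $\dim X$. It is nonempty if $\rho$ is unbounded above and $\varphi(X)$ lies in a definably compact set.*

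*Proof.* Call the set $Z$. Choose a definable $u:X\to K^\times$ with $v(u(x))=\rho(x)$, and put
$$Y=\{(u(x),\varphi(x)):x\in X\}\subseteq K\times P.$$
Then $\{0\}\times Z\subseteq\overline Y\setminus Y$, so $\dim Z<\dim Y\le\dim X$. The second assertion follows from the definition of definable compactness. ∎

Fix a definable group $G$. For an unbounded definable set $C\subseteq G$, put
$$L(C)=\operatorname*{Lim}_{\ell(a)\to\infty}a^{-1}c,\qquad (a,c)\in C\times C .$$

The next lemma will show that $L(C)$ is unbounded.

**Lemma 2.** *Suppose $G=TS$, where $T$ is definable and $S=W_r$. Then $G=L(C)\,T'S$ for some definable $T'$ with $\dim T'<\dim T$.*

*Proof.* For $t\in T$, definably choose $c(t)\in C$ minimizing $\ell(c(t)^{-1}t)$. Put
$$T'=\operatorname*{Lim}_{\ell(t)\to\infty}c(t)^{-1}t,\qquad t\in T.$$
By Lemma 1, $\dim T'<\dim T$.

Fix $g\in G$, and let $X=\{(a,t,s)\in C\times T\times S: ag=ts\}$. Every $a\in C$ occurs in such a triple, so $\ell(a)$ is unbounded on $X$. On $X$ we have
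$$g=\bigl(a^{-1}c(t)\bigr)\cdot\bigl(c(t)^{-1}t\bigr)\cdot s. \tag{1}$$

All three factors are bounded on $X$. Indeed, $a^{-1}t=gs^{-1}$ is bounded, and $\ell(c(t)^{-1}t)\le\ell(a^{-1}t)$ by the choice of $c(t)$. So the second factor is bounded. The third lies in $S$, and the first is then bounded by (1).

By Lemma 1, the triple of factors has a limit point $(l,t',s')\in G^3$ as $\ell(a)\to\infty$. By continuity, $g=lt's'$. We have $l\in L(C)$ by definition, and $s'\in S$ because $S$ is closed. Finally, $a=tsg^{-1}$ shows that $\ell(t)\to\infty$ as $\ell(a)\to\infty$, so $t'\in T'$. ∎

### The limit set of a curve

Write $Y\sim Y'$ if the symmetric difference of $Y$ and $Y'$ is bounded. This relation is definable in definable families.

**Lemma 3.** *If $C\subseteq G$ is definable and one-dimensional, then any definable family of subsets of $C$ has finitely many $\sim$-classes.*

*Proof.* A point of $C$ in an elementary extension is algebraic over $K(t)$ for a single element $t$. Inverting $t$ if necessary, we may assume $v(t)\ge0$. By (F1), the point is definable over $K\cup\{t\}$. By logical compactness, $C$ is therefore covered by the images of finitely many definable maps $\gamma:\mathcal O\to C$.

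Each $\gamma$ is continuous outside a finite set $E_\gamma$. By (F5), it maps the complement of any neighborhood of $E_\gamma$ to a bounded set. So the class of $Y\subseteq C$ is determined by the germs of the sets $\gamma^{-1}(Y)$ at the points of $E_\gamma$. By (F3), there are finitely many possibilities. ∎

**Lemma 4.** *If $C\subseteq G$ is definable, unbounded and one-dimensional, then $L(C)$ is a finite union of cosets of definable subgroups of dimension at most one.*

*Proof.* Lemma 1 gives $\dim L(C)<\dim(C\times C)=2$, so it suffices to find the cosets.

Let $K^*\succ K$ be $|K|^+$-saturated, and write $X^*$ for $X(K^*)$. Let $V$ range over a definable basis of neighborhoods of $1$ in $G=G(K)$. Then $\mu=\bigcap_V V^*$ is a subgroup of $G^*$ normalized by $G$. Let $C_\infty=\{a\in C^*:\ell(a)>\Gamma\}$, and for $a\in C_\infty$ put
$$L_a=\{g\in G: ag\mu\cap C^*\ne\emptyset\}.$$
By saturation, $L(C)=\bigcup_{a\in C_\infty}L_a$.

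*The sets $L_a$ are definable, and there are finitely many of them.* Put $Y_{g,V}=\{x\in C:xgV\cap C\neq\emptyset\}$. By saturation, $g\in L_a$ if and only if $a\in Y_{g,V}^*$ for all $V$. By Lemma 3, choose representatives $Y_1,\dots,Y_k$ for the $\sim$-classes of this family. Let $I(a)=\{i:a\in Y_i^*\}$. Since $a\notin W_r^*$ for all $r\in\Gamma_{\ge 0}$,
$$g\in L_a\iff \text{for every $V$ there is $i\in I(a)$ with } Y_{g,V}\sim Y_i .$$
This is a definable condition on $g$, and it depends only on $I(a)\subseteq\{1,\dots,k\}$.

*Each $L_a$ is a finite union of cosets.* Given $g\in L_a$, choose $c\in ag\mu\cap C^*$. Then $c\in C_\infty$, because products and inverses of bounded sets are bounded. For all $h\in G$ we have $ch\mu=agh\mu$, so
$$g^{-1}L_a=L_c.$$
Thus $g^{-1}L_a$ takes finitely many values as $g$ ranges over $L_a$. Let $H$ be the definable group $\{h\in G:hL_a=L_a\}$. The set $L_a$ is a union of cosets $Hg$, and $Hg=Hg'$ exactly when $g^{-1}L_a=g'^{-1}L_a$. So only finitely many cosets occur. ∎

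### Reduction to bounded commutators

**Lemma 5.** *Suppose $G$ acts definably, by homeomorphisms, on a nonempty definably compact manifold $P$. Then some point has a cobounded stabilizer.*

*Proof.* Take an orbit $O=Gx$ of least dimension. For $y\in O$ put $\rho(y)=\min\{\ell(g):gx=y\}$, and consider
$$Z=\operatorname*{Lim}_{\rho(y)\to\infty}y=\bigcap_r\overline{O\setminus W_rx}.$$
Translates of bounded sets are bounded, so $Z$ is $G$-invariant. By Lemma 1, $\dim Z<\dim O$. Hence $Z$ contains no orbit and is empty. By Lemma 1 again, $\rho$ is bounded, say by $r$. Then $G=W_rG_x$, and taking inverses gives $G=G_xW_r^{-1}$. ∎

**Lemma 6.** *There are definable subgroups $B_0\ge B_1\ge\dots\ge B_m$ of $G$ such that:*

- *$B_0$ is cobounded in $G$;*
- *each $B_{i+1}$ is the kernel of a definable homomorphism from $B_i$ to an abelian definable group;*
- *$B_m$ has only finitely many commutators $[x,y]=xyx^{-1}y^{-1}$.*

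*Proof.* Let $n=\dim G$. We may assume $n>0$. Let $\operatorname{Ad}(g)\in\mathrm{GL}_n(K)$ be the differential at $1$ of $x\mapsto gxg^{-1}$. Then $\operatorname{Ad}$ is a definable homomorphism.

The space $\mathbb P^{n-1}(K)$ is definably compact, being covered by $n$ copies of $\mathcal O^{n-1}$. By Lemma 5, a cobounded subgroup of $G$ preserves a line in $K^n$. Apply the same argument to this subgroup acting on the quotient by the line, and continue. We obtain a cobounded subgroup $B_0$ with $\operatorname{Ad}(B_0)$ upper triangular in some basis. Taking first the diagonal and then the successive superdiagonals gives homomorphisms to abelian groups. Their kernels form a chain ending in $B_m=B_0\cap\ker\operatorname{Ad}$.

For $a\in B_m$, the map $x\mapsto[a,x]$ on $G$ has differential $\operatorname{Ad}(a)-I=0$ at $1$. The identity
$$[a,xy]=(axa^{-1})\,[a,y]\,x^{-1}$$
shows that its differential vanishes everywhere. The same holds for $x\mapsto[x,a]=[a,x]^{-1}$. So the commutator map $\kappa:G^2\to G$ has zero differential at every point of $B_m\times B_m$.

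Suppose $\kappa(B_m\times B_m)$ is infinite. Then some coordinate function $u$ of some chart takes infinitely many values on it, and hence all values in a ball. By (F1), there is a definable map $\sigma$ from this ball to $B_m\times B_m$ with $u(\kappa(\sigma(t)))=t$. By (F3), $\sigma$ is differentiable somewhere as a map to $G^2$. At such a point the chain rule gives $0=1$. ∎

### Conclusion

*Proof of Theorem A.* Since $G$ is unbounded, so is $B_0$. Let $B_i$ be the last unbounded group in Lemma 6. Its set $D$ of commutators is bounded, since it is finite or lies in $B_{i+1}$. Replace $G$ by $B_i$.

By (F1), choose a definable $\gamma:K^\times\to G$ with $\ell(\gamma(t))>v(t)$. Its image $C$ is unbounded and one-dimensional. Put $L=L(C)$.

Take a cobounded set $T\subseteq G$ of least dimension. Lemma 2 gives $G=LT'S$, with $S$ bounded and $\dim T'<\dim T$. The identity $lt=t\,[t^{-1},l]\,l$ yields
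$$G=T'\,(DLS).$$
By minimality, $T'$ is not cobounded. Hence $L$ is unbounded.

By Lemma 4, $L$ contains an unbounded coset of a definable subgroup $H$ with $\dim H\le1$. Then $H$ is unbounded, so it is one-dimensional and not definably compact. ∎

## 4. Proof of Theorem B

We follow the induction of [JY2] for abelian groups, which needs definable quotients. In [JY2] these come from coding definable types. Lemma 1 gives them directly.

**Lemma 7.** *Let $H\le G$ be groups definable in $K$, with $H$ one-dimensional and unbounded. Then there is a definable map from $G$ to some $K^N$ whose nonempty fibers are the cosets $xH$.*

*Proof.* Definably choose $\varphi(x)\in xH$ with $\ell(\varphi(x))$ least. Each coset $Z$ is closed, unbounded and one-dimensional, and $\ell\circ\varphi$ is constant on it. By Lemma 1,
$$F(Z)=\operatorname*{Lim}_{\ell(x)\to\infty}\varphi(x),\qquad x\in Z,$$
is a nonempty finite subset of $Z$. These sets form a definable family, so their sizes are bounded. Send $x$ to a tuple coding $F(xH)$, for example the coefficients of $\prod_{z\in F(xH)}(X_0+\sum_j z_jX_j)$. ∎

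Now work in $\mathbb M$. The theory is NIP, so a definable group $G$ has a least type-definable subgroup $G^{00}$ of bounded index. It is normal and type-definable over the parameters of $G$. The quotient $G/G^{00}$ is a compact Hausdorff group, whose closed sets are those with type-definable preimage [S, §8.1]. The group $G^0\supseteq G^{00}$ is the intersection of the definable subgroups of finite index.

A *Lie map* on $G$ is a homomorphism $f:G\to\Lambda$ to a compact real Lie group such that preimages of closed sets are type-definable. Equivalently, $f$ comes from a continuous homomorphism $G/G^{00}\to\Lambda$. Its image is closed, hence a compact Lie group.

Call $G$ *good* if every Lie map on it has finite image. **A good group satisfies $G^0=G^{00}$.** Indeed, by the Peter–Weyl theorem the kernels of the Lie maps intersect in $G^{00}$. If the image is finite, the kernel has finite index, and it is definable because it and its complement are type-definable.

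**Lemma 8.** *A definable group $G$ is good in each of the following cases.*

1. *There is a definable surjective homomorphism $\pi:G\to Q$ such that $Q$ and $N=\ker\pi$ are good.*
2. *$G$ is one-dimensional and unbounded.*
3. *$G$ has a good cobounded subgroup $B$, and both groups are defined over $\mathbb Q_p$.*

Parts 1 and 2, and part 3 for $B=1$, are known [JY1, JY2, OP]. We include their proofs.

*Proof.* Let $f:G\to\Lambda$ be a Lie map. We may assume it is surjective.

(1) The group $f(N)$ is finite and normal in $\Lambda$. The induced map $Q\to\Lambda/f(N)$ is a Lie map, since $\pi$ sends type-definable sets to type-definable sets. So $\Lambda/f(N)$ is finite, and hence so is $\Lambda$.

For the other two parts, choose an open neighborhood $V$ of $1$ in $\Lambda$ such that $VV^{-1}$ contains no nontrivial subgroup. By saturation, there is a set $Y$, definable over the parameters of $G$, with $G^{00}\subseteq Y\subseteq f^{-1}(V)$. Finitely many left translates of $Y$ cover $G$, because $G^{00}$ has bounded index. Moreover, $f$ is trivial on every subgroup contained in $YY^{-1}$.

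(2) Here $Y$ is unbounded. By Lemma 3, its left translates have finitely many $\sim$-classes. So the subgroup $G_1=\{g:gY\sim Y\}$ has finite index. For $g\in G_1$ the sets $gY$ and $Y$ meet, so $G_1\subseteq YY^{-1}$. Hence $f(G_1)=1$.

(3) Work first in $\mathbb Q_p$. The set $Y$ has full dimension, so $YY^{-1}$ is a neighborhood of $1$. The group $G(\mathbb Q_p)$ is locally compact and totally disconnected. By van Dantzig's theorem, $YY^{-1}$ contains a compact open subgroup $U$. This subgroup is definable, being a finite union of balls in charts.

We have $G=BW_r$ for some $r$, and $W_r$ is compact. So $G=BUF$ for a finite set $F$. This equality and the inclusion $U\subseteq YY^{-1}$ persist in $\mathbb M$. Therefore $f(G)=f(B)f(F)$ is finite. ∎

*Proof of Theorem B.* We show that every $\mathbb Q_p$-definable group $G$ is good. We apply Theorem A and Lemmas 6 and 7 with $K=\mathbb Q_p$, so all the groups below are defined over $\mathbb Q_p$.

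First let $G$ be abelian, and induct on $\dim G$. If $G$ is bounded, apply Lemma 8(3) with $B=1$. Otherwise Theorem A gives an unbounded one-dimensional subgroup $H$, which is good by Lemma 8(2). By Lemma 7, $G/H$ is a definable group of smaller dimension, so it is good. Lemma 8(1) shows that $G$ is good.

For general $G$, take the chain of Lemma 6. The group $B_m$ has finitely many commutators, so the centralizer of each of its elements has finite index and contains $B_m^{00}$. Thus the center of $B_m$ is a definable subgroup of bounded, hence finite, index. The center is good by the abelian case, so $B_m$ is good. By the abelian case and Lemma 8(1), the groups $B_{m-1},\dots,B_0$ are good in turn. By Lemma 8(3), $G$ is good. ∎

## 5. Proof of Theorem C

We keep two ideas from [JY3]: testing one element at a time, and using restricted analytic functions. The second is credited there to Acosta López [A]. A single power series replaces the classification of subgroups of vector groups and the analysis of tori.

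Let $\mathbb Q_{p,\mathrm{an}}$ be the expansion of $\mathbb Q_p$ by the functions on the sets $\mathbb Z_p^k$ given by power series over $\mathbb Z_p$ whose coefficients tend to $0$. In every model of its theory, every definable subset of the field is definable in the ring language [DHM]. Whether $G^0=G^{00}$ does not depend on the monster model. So we may assume that $\mathbb M$ is the reduct of a monster model of $\mathrm{Th}(\mathbb Q_{p,\mathrm{an}})$. "Definable" still refers to the ring language.

**Lemma 9.** *Let $G\le\mathrm{GL}_n(\mathbb M)$ be definable. If all eigenvalues of all its elements have valuation $0$, then $G$ is good.*

*Proof.* An infinite compact Lie group contains a circle, and so has an element of infinite order. It therefore suffices to show that $f(g)$ has finite order for each Lie map $f$ and each $g\in G$.

The rational canonical form of $g$ lies in $\mathrm{GL}_n(\mathcal O)$. After conjugating $G$ and replacing $g$ by a positive power, we may assume $g=1+p^2X$ with $X\in M_n(\mathcal O)$. The series
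$$g^t=\sum_{k\ge0}\binom tk p^{2k}X^k$$
is restricted analytic in $t$ and the entries of $X$. It defines a homomorphism $(\mathcal O,+)\to G$ sending $1$ to $g$. Over $\mathbb Q_p$ this holds because definable subgroups are closed and $\mathbb N$ is dense in $\mathbb Z_p$. It is a first-order statement for each definable family of subgroups, so it holds in $\mathbb M$.

By [DHM], $t\mapsto f(g^t)$ is a Lie map on $(\mathcal O,+)$. This group is good by Section 4, so $f(g)$ has finite order. ∎

*Proof of Theorem C.* First, every definable subgroup $J\le\mathbb M^\times$ is good. If $J$ is unbounded, use Lemma 8(2). Otherwise the group $v(J)$ has a largest element, so it is zero, and Lemma 9 applies.

Now fix $g\in G$, and let $R=\mathbb M[g]\subseteq M_n(\mathbb M)$. It suffices to show that the definable group $G\cap R^\times$ is good, since then $f(g)$ has finite order for every Lie map $f$ on $G$.

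The residue fields $E_1,\dots,E_k$ of $R$ are finite extensions of $\mathbb M$. Their norms give definable homomorphisms $\chi_i:G\cap R^\times\to\mathbb M^\times$. Every eigenvalue of $h\in R$ is a conjugate of the image of $h$ in some $E_i$. Conjugates have equal valuation because $\mathbb M$ is henselian. So Lemma 9 applies to $\bigcap_i\ker\chi_i$.

The groups $\bigcap_{i\le j}\ker\chi_i$, for $0\le j\le k$, form a chain whose successive quotients are definable subgroups of $\mathbb M^\times$. By Lemma 8(1), $G\cap R^\times$ is good. ∎
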